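\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ps}{p_*}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The optimal entropy threshold for the Boltzmann equation]{The optimal entropy threshold for large amplitude solutions of the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boltzmann equation, soft potential, large-amplitude initial data, relative entropy, critical Lebesgue space}

\begin{abstract}
We study the cutoff Boltzmann equation on $\T^3$ for $-3<\gamma\le1$. We prove global existence, uniqueness and convergence to equilibrium for perturbations of the Maxwellian that are small in a weighted, scaling-critical Lebesgue norm. The data need not be bounded. For data of amplitude $M$ this gives explicit thresholds for the relative entropy, and we construct solutions whose Gaussian-weighted norm becomes infinite to test them. In the soft potential theorem of Ko, Lee and Park the optimal threshold is $\exp(-cM^{2/(2\beta+2-\gamma)})$, up to the value of $c$. If $\gamma\ge-1$ and more than a third of the Gaussian exponent may be lost, it is $M^{-2}\log M$, up to a constant factor.
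\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A dilute gas in the periodic box $\T^3=(\R/\Z)^3$ is described by a density $F(t,x,v)\ge0$ solving the Boltzmann equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0)=F_0 .
\end{equation}
Here $Q(F,G)=Q_+(F,G)-F\,\nu[G]$, with
\[
Q_+(F,G)=\iint_{\R^3\times\mathbb S^2}B\,F(v')G(u')\,du\,d\sigma,\qquad \nu[G]=\iint_{\R^3\times\mathbb S^2}B\,G(u)\,du\,d\sigma ,
\]
and $v',u'=\frac{v+u}2\pm\frac{|v-u|}2\sigma$. We assume Grad's cutoff, which in these variables reads
\[
B=|v-u|^\gamma b(\cos\theta),\qquad \cos\theta=\sigma\cdot\tfrac{v-u}{|v-u|},\qquad -3<\gamma\le1,\qquad 0<b\le C .
\]
Since $Q(F,F)$ depends only on the even part of $b$, we take $b$ even. Then $Q_+$ is symmetric. For the counterexamples only, we also assume that
\begin{equation}\label{b0}
b(s)\ge b_0\quad\text{for }|s|\le b_0,\qquad\text{for some }b_0>0 .
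\end{equation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. We call $F_0$ \emph{normalized} if $F_0\ge0$ and $\iint(F_0-\mu)(1,v,|v|^2)\,dx\,dv=0$. Its relative entropy is
\[
\cE(F_0)=\iint\Big(F_0\log\frac{F_0}\mu-F_0+\mu\Big)dx\,dv .
\]

For general data there are renormalized solutions \cite{DL}, and convergence to $\mu$ is known under a priori bounds \cite{DV,HJKLP}. Unique global solutions that are uniformly close to $\mu$ were constructed in \cite{Ukai,Caf,Guo03,SG,Guo10,GMM}, among many other works.

Duan, Huang, Wang and Yang \cite{DHWY} allowed an arbitrary weighted $L^\infty$ amplitude $M$, provided the entropy and an $L^1_xL^\infty_v$ norm are small in terms of $M$. Bounded domains were treated in \cite{DW,DKL}. The work closest to ours is that of Ko, Lee and Park \cite{KLP}. For $-3<\gamma<0$ they use $f=(F-\mu)/\sqrt\mu$ and the weight
\begin{equation}\label{KLPw}
W(t,v)=(1+|v|^2)^\beta\exp\Big\{\frac q8\big(1+(1+t)^{-\vartheta}\big)|v|^2\Big\},\qquad \beta\ge\tfrac72,\quad 0<q<1,\quad 0\le\vartheta<-\tfrac2\gamma .
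\end{equation}
Their theorem states that $\|Wf_0\|_{L^\infty}\le M$ and $\cE(F_0)\le\e_0(M)$ give a global solution with
\[
\|Wf(t)\|_{L^\infty}\le CMe^{CM}\exp\big(-\lambda t^{(2+\vartheta\gamma)/(2-\gamma)}\big).
\]
Li \cite{Li} and Kim and Ko \cite{KK} extended the theory to spaces of type $L^p_vL^\infty_x$. Cao \cite{Cao} treated polynomial tails of high order under an $L^1_xL^\infty_v$ smallness condition. All these results require boundedness in $x$. To our knowledge the true size of $\e_0(M)$ has not been determined, nor whether $\e_0$ must depend on $M$.

Near vacuum, small data in critical Lebesgue spaces have been handled by Strichartz estimates; see Ars\'enio \cite{Ars}, He and Jiang \cite{HJ}, and He, Jiang, Kuo and Liang \cite{HJKL}. Near a Maxwellian, Chen, Shen and Zhang \cite{CSZ} recently used dispersion to prove global stability for hard spheres in $L^2_vH^s_x$ for $s>1$, while scaling corresponds to $s=\frac12$. In this paper we reach the critical Lebesgue space near $\mu$, and use this to find the entropy threshold.

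\subsection{Perturbation framework}
Write $F=\mu+g$, $D=\partial_t+v\cdot\nabla_x$ and $\nu=\nu[\mu]\simeq\br v^\gamma$, where $\br v=(1+|v|^2)^{1/2}$. Then
\begin{equation}\label{geq}
Dg+\nu[F]\,g=Kg+Q_+(g,g),\qquad Kg=2Q_+(g,\mu)-\mu\,\nu[g].
\end{equation}
We use the weights $w_{\alpha,k}=\br v^ke^{\alpha|v|^2}$. The pair $(\alpha,k)$ is \emph{admissible} in either of two cases:
\begin{itemize}
\item $0<\alpha<\frac12$ and $k\ge0$, with $k\ge2$ if $\gamma>0$;
\item $\alpha=0$, $k>5$ and $\gamma<0$.
\end{itemize}
Let $Q_\alpha$ be $Q_+$ with $B$ replaced by $Be^{-\alpha|u|^2}$, and let $\mu_\alpha=e^{\alpha|v|^2}\mu$. By conservation of energy, $h=e^{\alpha|v|^2}|g|$ satisfies
\begin{equation}\label{heq}
Dh+\nu[F]\,h\le K_\alpha h+Q_\alpha(h,h),\qquad K_\alpha h=2Q_\alpha(h,\mu_\alpha)+\mu_\alpha\,\nu[e^{-\alpha|\cdot|^2}h].
\end{equation}
Set
\[
\|f\|_{X^p}=\sup_{\xi\in\R^3}\|f\|_{L^p(\T^3\times B(\xi,1))},\qquad \ps=\max\Big\{3,\frac6{3+\gamma}\Big\},\qquad \rho=\frac2{2-\min\{\gamma,0\}} .
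\]
On $\R^3_x$ the equation is invariant under $F\mapsto\lambda F(\lambda t,\lambda x,v)$ and under $F\mapsto\lambda^{3+\gamma}F(t,\lambda x,\lambda v)$. These preserve the norms of $L^3_{x,v}$ and $L^{6/(3+\gamma)}_{x,v}$, so $\ps$ is the critical exponent.

Solutions are nonnegative and mild: \eqref{BE} holds in integrated form along almost every characteristic. Uniqueness is meant in the class where
\begin{equation}\label{class}
w_{\alpha,l}\sup_{t\le T}F(t,x+tv,v)\in X^{\ps}\qquad\text{for all }T<\infty .
\end{equation}

\subsection{Main results and scheme of the proof}

\begin{theorem}\label{main}
Let $(\alpha,l)$ be admissible and $k\ge l$. There are $\e,C,\lambda>0$ with the following property. If $F_0=\mu+g_0$ is normalized and
\begin{equation}\label{small}
\|w_{\alpha,l}\,g_0\|_{X^{\ps}}\le\e,
\end{equation}
then \eqref{BE} has a unique global solution. It satisfies $\|w_{\alpha,l}g(t)\|_{X^{\ps}}\le C\|w_{\alpha,l}g_0\|_{X^{\ps}}$ and $\|g(t)\|_{L^1}\to0$. If in addition $\|w_{\alpha,k}g_0\|_{L^\infty}\le M$, with $M$ arbitrary, then
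\begin{align*}
\|w_{\alpha',k}\,g(t)\|_{L^\infty}&\le C(M+M^9)\,e^{-\lambda(\alpha-\alpha')t^\rho}&&\text{if }\alpha>0,\ 0\le\alpha'\le\alpha,\\
\|\br v^{k'}g(t)\|_{L^\infty}&\le C(M+M^9)\,(1+t)^{-(k-k')/|\gamma|}&&\text{if }\alpha=0,\ l\le k'\le k.
\end{align*}
\end{theorem}

The next result is the optimal form of the theorem of \cite{KLP}.

\begin{theorem}\label{thmKLP}
Let $-3<\gamma<0$, and in \eqref{KLPw} allow any $\beta\ge0$, $0<q<1$ and $\vartheta>0$. Put $\mathfrak s=\frac2{2\beta+2-\gamma}$. There are $c,C,\lambda>0$ such that for all large $M$:
\begin{enumerate}
\item[(i)] If $F_0$ is normalized, $\|Wf_0\|_{L^\infty}\le M$ and $\cE(F_0)\le\exp(-CM^{\mathfrak s})$, then there is a unique global solution, and
\[
\|Wf(t)\|_{L^\infty}\le CM^9\exp\big(-\lambda t^{2/(2-\gamma)}\big).
\]
\item[(ii)] Under \eqref{b0}, there is a normalized $F_0$ with $\|Wf_0\|_{L^\infty}\le M$ and $\cE(F_0)\le\exp(-cM^{\mathfrak s})$ whose solution has $\|Wf(T)\|_{L^\infty}=\infty$ at some time $T\le1$.
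\end{enumerate}
\end{theorem}

In particular the entropy hypothesis of \cite{KLP} cannot be removed or made independent of $M$. The threshold is far larger if a fixed part of the weight may be lost. For $0<\alpha'\le\alpha$, let $\e_*(M)$ be the supremum of those $\e$ for which every normalized $F_0$ with $\|w_{\alpha,k}g_0\|_{L^\infty}\le M$ and $\cE(F_0)\le\e$ has a global solution with $w_{\alpha',k}g$ bounded.

\begin{theorem}\label{thmthr}
Let $(\alpha,k)$ be admissible and $M$ large. Assume \eqref{b0} for the upper bounds on $\e_*$.
\begin{enumerate}
\item[(a)] If $0<\alpha'<(1-\frac1{\ps})\alpha$, then $cM^{1-\ps}\log M\le\e_*(M)\le CM^{-2}\log M$. Thus $\e_*(M)\simeq M^{-2}\log M$ for $-1\le\gamma\le1$.
\item[(b)] If $0<(1-\frac1{\ps})\alpha\le\alpha'<\alpha$, then $\e_*(M)=M^{-\alpha'/(\alpha-\alpha')+o(1)}$.
\item[(c)] If $\alpha'=\alpha>0$, $\gamma\le0$ and $k>0$, then $\exp(-CM^{2/k})\le\e_*(M)\le\exp(-cM^{2/k})$.
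\item[(d)] If $\alpha=0$ and $5<l<k$, then $\|\br v^kg_0\|_{L^\infty}\le M$ and $\cE(F_0)\le cM^{-\max\{\ps-1,\,l/(k-l)\}}\log M$ imply \eqref{small}.
\end{enumerate}
\end{theorem}

Below the lower bounds in (a)--(c), Theorem \ref{main} applies with exponent $\alpha'$, so the solution also decays. Part (c) covers $\vartheta=0$ in \eqref{KLPw}. Part (d) gives a small entropy theorem for soft potentials with every power tail of finite energy.

\begin{remark}\rm
We point out what is not proved. For $\gamma<-1$ the bounds in (a) do not match. There the lower bound is the one dictated by scaling. Indeed, for any bounded, compactly supported $G_0\ge0$, the function $\mu+\lambda^{3+\gamma}G_0(\lambda x,\lambda v)$ has amplitude $M\simeq\lambda^{3+\gamma}$ and entropy $\simeq M^{1-\ps}\log M$. Gaining an unbounded factor would therefore require control of rescaled copies of arbitrary large data. In our counterexamples it is the Gaussian-weighted norm that becomes infinite; we do not decide whether $F$ itself can blow up. The power $M^9$ is not optimized.
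\end{remark}

The proof of Theorem \ref{main} starts by cutting velocity space into unit cubes. On each cube the Strichartz estimates \cite{CP} hold on the torus with uniform constants. As in \cite{Ars,HJ}, they control the gain term at the critical exponent. Here this is done through one bilinear estimate and H\"older's inequality, which covers all $\gamma$ at once and also gives uniqueness. The sum over cubes retains a factor $\min\{\nu,1\}$, which matches the weak damping of soft potentials.

The loss term is kept on the left of \eqref{heq}, as in \cite{DW}. We bound it below in time average, using the fact that the negative part of $g$ obeys a linear inequality. The operator $K$ is a contraction at large velocities by a Povzner type computation, as in \cite{GMM,Cao}. At bounded velocities it gains integrability, and is then controlled by linear decay. The amplitude enters only afterwards, through a sublinear inequality, so no Gronwall factor $e^{CM}$ appears.

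The counterexamples use the spreading mechanism behind the lower bounds of Carleman \cite{Car} and Pulvirenti and Wennberg \cite{PW}, with the constants tracked. Growth of Gaussian-weighted norms of homogeneous solutions in infinite time was studied in \cite{LPY}.

\section{Preliminaries}

We write $S(t)f=f(x-tv,v)$, $\bar\nu=\min\{\nu,1\}$, $U_n=n+[0,1)^3$ for $n\in\Z^3$, and $B_\xi=B(\xi,\delta)$. The radius $\delta\le1$ is fixed in Lemma \ref{Klemma}. Put
\[
\|f\|_{p,k}=\sup_\xi\br\xi^k\|f\|_{L^p(\T^3\times B_\xi)}\simeq\sup_n\br n^k\|f\|_{L^p(\T^3\times U_n)}\simeq\|\br v^kf\|_{X^p}.
\]
Also let $\gamma_*=\min\{\gamma,-1\}=\frac6{\ps}-3$, $\phi_\eta(z)=1+|z|^{\gamma_*-\eta}$ and $m_*=1-\frac1{2\ps}$. To an admissible $(\alpha,l)$ we attach the smaller admissible weight $w_*=w_{\alpha_*,l_*}$, where $(\alpha_*,l_*)=(\frac\alpha2,2)$ if $\alpha>0$ and $(\alpha_*,l_*)=(0,\frac{l+5}2)$ if $\alpha=0$. With $\gamma_+=\max\{\gamma,0\}$,
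\begin{equation}\label{wstar}
\br v^{\gamma_+}w_*/w_{\alpha,l}\to0\qquad\text{as }|v|\to\infty .
\end{equation}

\subsection{Nonlinear term}
The substitution $y=x-tv$ gives, uniformly in $n$ and $x$,
\begin{equation}\label{disp}
\int_{U_n}|\Phi(x-tv)|\,dv\le C(1+|t|^{-3})\|\Phi\|_{L^1(\T^3)} .
\end{equation}

\begin{lemma}\label{Str}
Let each of $f,f_1,f_2\ge0$ be supported in some $\T^3\times U_n$.
\begin{enumerate}
\item[(i)] If $0\le s<\frac1{3a}$, $\frac1p=\frac1a+s\le1$, $\frac1r=\frac1a-s$ and $\frac1q=3s$, then $\|S(t)f\|_{L^q_t(0,1)L^r_xL^p_v}\le C\|f\|_{L^a}$.
\item[(ii)] If $\frac1{a_1}+\frac1{a_2}=1+\frac1{\ps}$ and $\frac1{a_1},\frac1{a_2}<m_*$, then
\[
\int_0^1\!\iiint\phi_0(v-u)\,S(t)f_1(x,v)\,S(t)f_2(x,u)\,du\,dv\,dx\,dt\le C\|f_1\|_{L^{a_1}}\|f_2\|_{L^{a_2}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows the argument of \cite{CP}. Let $a=2$ and $|t|\le1$. By \eqref{disp}, $S(t)$ maps $L^1_xL^\infty_v$ to $L^\infty_xL^1_v$ with norm $C|t|^{-3}$. By interpolation with $L^2$, it maps $L^p_xL^r_v$ to $L^r_xL^p_v$ with norm $C|t|^{-2/q}$, where $2/q<1$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality in $t$ give (i). For other $a$, apply this case to $f^{a/2}$.

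For (ii), put $x_i=1/a_i$. We can choose $0<s_i<\min\{x_i/3,1-x_i\}$ with $s_1+s_2=1/\ps$, because each of
\[
\frac{x_1+x_2}3,\qquad 2-x_1-x_2,\qquad \frac{x_1}3+1-x_2,\qquad \frac{x_2}3+1-x_1
\]
exceeds $1/\ps$. The first two do since $\ps>2$, and the last two since $x_i<m_*$. The exponents in (i) then satisfy
\[
\tfrac1{p_1}+\tfrac1{p_2}=2+\tfrac{\gamma_*}3,\qquad \tfrac1{r_1}+\tfrac1{r_2}=1,\qquad \tfrac1{q_1}+\tfrac1{q_2}=\tfrac3{\ps}\le1 .
\]
Apply the Hardy--Littlewood--Sobolev inequality in $(v,u)$, then H\"older's inequality in $(t,x)$, then (i).
\end{proof}

For fixed $v$ and $u'$, the velocity $v'$ ranges over the plane through $v$ orthogonal to $u'-v$. Moreover $|v'-u'|=|v-u|=|u'-v|/\cos\frac\theta2$. Carleman's change of variables reads
\begin{equation}\label{Carl}
B\,du\,d\sigma=4b\,|v-u|^{\gamma-1}\frac{du'\,d\mathcal H^2(v')}{|u'-v|}=\frac{b\,|u'-v|^\gamma}{\cos^{3+\gamma}\frac\theta2}\,du'\,\sin\theta\,d\theta\,d\varphi .
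\end{equation}
The same holds with $v',u'$ exchanged and $\theta$ replaced by $\pi-\theta$.

For $n,n_1,n_2\in\Z^3$ let $Y=\br{n_1-n}$ and $Z=\br{n_2-n}$. If some collision has $(v,v',u')\in U_n\times U_{n_1}\times U_{n_2}$, set
\[
J=J(n,n_1,n_2)=\frac{(Y+Z)^{\gamma-1}}{\min\{Y,Z\}}\,e^{-\frac\alpha2|n_1+n_2-n|^2}.
\]
Otherwise set $J=0$.

\begin{lemma}\label{cube}
Let $f_i\ge0$ be supported in $\T^3\times U_{n_i}$. At each $x$,
\begin{enumerate}
\item[(a)] $\|Q_\alpha(f_1,f_2)\|_{L^\infty(U_n)}\le CJ\|f_1\|_{L^{r_1}_v}\|f_2\|_{L^{r_2}_v}$ if $\frac1{r_1}+\frac1{r_2}<\frac2{\ps}$;
\item[(b)] $\|Q_\alpha(f_1,f_2)\|_{L^p(U_n)}\le CJ\|f_1\|_{L^p_v}\|f_2\|_{L^\infty_v}$ for $1\le p\le\infty$;
\item[(c)] $\|Q_\alpha(f_1,f_2)\|_{L^1(U_n)}\le CJ\|f_1\|_{L^2_v}\|f_2\|_{L^2_v}$.
\end{enumerate}
If $\frac1{p_1}+\frac1{p_2}=\frac1p+\frac1{\ps}$ and $1-\frac1p,\frac1{p_1},\frac1{p_2}\in(0,m_*)$, then
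\begin{enumerate}
\item[(d)] $\big\|\int_0^1S(-t)Q_\alpha(S(t)f_1,S(t)f_2)\,dt\big\|_{L^p(\T^3\times U_n)}\le CJ\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the measure $Be^{-\alpha|u|^2}dv\,du\,d\sigma$ restricted to $(v,v',u')\in U_n\times U_{n_1}\times U_{n_2}$. On this set $e^{-\alpha|u|^2}\le Ce^{-\frac\alpha2|n_1+n_2-n|^2}$. We bound the densities of the marginals of $\mathfrak m$ in the pairs $(v,u')$, $(v,v')$ and $(v',u')$. Below, $\phi_\eta$ is evaluated at the difference of the pair.

Suppose $Y+Z\ge100$, so that $|v-u|\simeq Y+Z$. A plane meets a unit cube in bounded area, and $|u'-v|^{-1}\le CZ^{-1}\phi_0(u'-v)$. So by \eqref{Carl} the first marginal is at most $CJ\phi_0$, and so is the second. For the third, exchange pre- and post-collisional variables. Then $v$ runs over a sphere of diameter $|v'-u'|$, on which $U_n$ occupies a solid angle $O((Y+Z)^{-2})$. This marginal is therefore at most $CJ$.

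Suppose $Y+Z<100$. Then $|v-u|^\gamma\le C|v-u|^{\gamma_*-\eta}$ for $0\le\eta\le1$. The last form in \eqref{Carl}, with this exponent, bounds the first two marginals by $CJ\phi_\eta$ when $\eta>0$. For $\eta=0$ the angular integral diverges at worst logarithmically. The third marginal is at most $CJ\phi_0$.

Put $\omega=1$ in the first case and $\omega=\sin\theta$ in the second. In both cases:
\begin{itemize}
\item[($*$)] for $\tau>0$, the first two marginals of $\omega^\tau\mathfrak m$ and the third marginal of $\omega^{-1}\mathfrak m$ are at most $C_\tau J\phi_0$.
\end{itemize}

Parts (b) and (c) follow from Young's inequality, since $\phi_\eta\in L^1_{\rm loc}$ for small $\eta$. For (a) we may assume $r_1,r_2<\infty$. Let $\frac1r=\frac1{r_1}+\frac1{r_2}$. H\"older's inequality at fixed $v$ gives
\[
Q_\alpha(f_1,f_2)\le CJ\prod_{i=1,2}\big(\phi_\eta*f_i^{r_i/r}\big)^{r/r_i},
\]
and $\phi_\eta\in L^{r'}_{\rm loc}$ for small $\eta$ because $r>\ps/2$.

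For (d), test against $f_0\in L^{p'}(\T^3\times U_n)$. We must bound
\[
\int_0^1\!\int_{\T^3}\!\int S(t)f_0(v)\,S(t)f_1(v')\,S(t)f_2(u')\,d\mathfrak m\,dx\,dt .
\]
The point $z=(\frac1{p'},\frac1{p_1},\frac1{p_2})$ lies in the open hexagon $\{0<z_i<m_*,\ z_0+z_1+z_2=1+\frac1{\ps}\}$. The three sides that lie in the planes $\{z_j=0\}$ contain all six vertices. Hence $z=\sum_j\lambda_jz^j$ is a convex combination with all $\lambda_j>0$ and with $z^j$ in the open side in $\{z_j=0\}$. Write
\[
f_i=\prod_jf_{ij}^{\lambda_j},\qquad f_{ij}=f_i^{z^j_i/z_i}\in L^{1/z_i^j},\qquad f_{jj}=1 .
\]
Apply H\"older's inequality with exponents $1/\lambda_j$, inserting the factors $\omega^{-1},\omega^\tau,\omega^\tau$, where $\tau=\lambda_0/(\lambda_1+\lambda_2)$. Each of the three resulting integrals involves only two of the functions. It is bounded by ($*$) and Lemma \ref{Str}(ii).
\end{proof}

\begin{lemma}\label{sum}
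Let $N_+\ge N_-$ be the numbers $\br{n_1},\br{n_2}$ in decreasing order. If $(\alpha,l)$ is admissible and $k\ge l$, then
\[
\sum_{n_1,n_2}J(n,n_1,n_2)\,N_+^{-k}N_-^{-l}\le C\bar\nu(n)\br n^{-k}.
\]
If $\alpha>0$ and $k\ge l=\gamma$ with $\gamma<0$, the same holds without the factor $\bar\nu(n)$.
\end{lemma}

\begin{proof}
Put $V=\br n$. When $J\ne0$, conservation of energy gives $N_+\ge cV$. Below, $m\ge1$ is dyadic.

\emph{The case $\alpha>0$.} Fix $\zeta=n_1+n_2-n$. Then $Y+Z\simeq\br{\zeta-n}$, and $n_1$ lies within $O(1)$ of the sphere with diameter $[n,\zeta]$. So $O(m^2)$ values of $n_1$ have $\min\{Y,Z\}\simeq m$. Since $n_1=\zeta-(n_2-n)$ and $n_2=\zeta-(n_1-n)$, we have $N_-\simeq m$ and $N_+\simeq V$ up to powers of $\br\zeta$. The sum is thus at most
\[
CV^{-k}\sum_\zeta e^{-\frac\alpha4|\zeta|^2}\br{\zeta-n}^{\gamma-1}\sum_{m\le C\br{\zeta-n}}m^{1-l}.
\]
This is $O(V^{\gamma-k})$ if $l\ge0$, $O(V^{\gamma-1-k})$ if $l\ge2$, and $O(V^{-k})$ if $l=\gamma<0$.

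\emph{The case $\alpha=0$.} By symmetry assume $N_+=\br{n_1}$, so that $\br{n_1}\ge c(V+Y)$. Fix $n_2$. If $J\neq0$ then $|(n_1-n)\cdot(n_2-n)|\le C(Y+Z)$. So $O(m^2(m+Z)/Z)$ values of $n_1$ have $Y\simeq m$, and
\[
\sum_{n_1}J\br{n_1}^{-k}\le C\sum_m\frac{m^2(m+Z)^\gamma}{Z\min\{m,Z\}}(V+m)^{-k}\le CV^{-k}Z^\gamma(1+V^2Z^{-2}).
\]
Multiply by $\br{n_2}^{-l}$ and sum in $n_2$. The region $Z\ge V/2$ contributes $O(V^{\gamma-k})$. In the region $Z<V/2$ we have $\br{n_2}\ge V/2$, and the contribution is $O(V^{-k}V^{2-l}V^{3+\gamma})$. This suffices since $l>5$.
\end{proof}

In Lemma \ref{cube}(d), place the cube with the larger index in $L^p$ and the other in $L^{\ps}$. For admissible $(\alpha,l)$, $k\ge l$ and $\ps\le p<2\ps$, Lemma \ref{sum} then gives
\begin{equation}\label{tame}
\br n^k\Big\|\int_0^1S(-t)Q_\alpha(S(t)f,S(t)f)\,dt\Big\|_{L^p(\T^3\times U_n)}\le C\bar\nu(n)\|f\|_{p,k}\|f\|_{\ps,l}.
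\end{equation}

\subsection{Operator $K$}
Put $\nu_\xi=\inf_{B_\xi}\bar\nu$.

\begin{lemma}\label{Klemma}
Let $(\alpha,k)$ be admissible and $\delta$ small. There is a bounded function $\ell$ such that, for $1\le p\le\infty$,
\[
\br\xi^k\|K_\alpha h\|_{L^p(\T^3\times B_\xi)}\le\ell(\xi)\,\nu_\xi\,\|h\|_{p,k}.
\]
The number $\ell_\infty=\limsup_{|\xi|\to\infty}\ell(\xi)$ is less than $1$, and it is $0$ if $\alpha>0$.
\end{lemma}

\begin{proof}
The term $\mu_\alpha\nu[e^{-\alpha|\cdot|^2}h]$ contributes $O(e^{-c|\xi|^2})$, by Young's inequality. Let $\mu^\delta(v)=\sup_{B_v}\mu_\alpha$. Translate all velocities by a vector of length at most $\delta$ and apply Minkowski's inequality. This bounds the norm of $2Q_\alpha(h,\mu_\alpha)$ on $\T^3\times B_\xi$ by $I(\xi)\|h\|_{p,k}$, where
\[
I=2e^{\alpha}\,Q_{\alpha/2}(\br\cdot^{-k},\mu^\delta).
\]
By Lemmas \ref{cube}(b) and \ref{sum}, $I(\xi)\le C\bar\nu(\xi)\br\xi^{-k}$, and the region $|u'|>|\xi|/4$ contributes $O(e^{-c|\xi|^2})$ to $I(\xi)$. In the remaining region,
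\[
|v'|\ge\frac{|\xi-u'|}{\cos(\theta/2)}-|u'|\ge\frac{|\xi|}{2\cos(\theta/2)} .
\]

If $\alpha>0$, use the first form in \eqref{Carl}. The integral of $e^{-\alpha|u|^2/2}$ over a plane is bounded, so $I(\xi)=O(|\xi|^{\gamma-2-k})$.

If $\alpha=0$, use the second form. For fixed $u',\theta,\varphi$ we have $|v'|\cos\frac\theta2/|\xi|\to1$. Dominated convergence and the evenness of $b$ give
\[
|\xi|^{k-\gamma}I(\xi)\to\|\mu^\delta\|_{L^1}\int_{\mathbb S^2}b\,\big(\cos^{k-3-\gamma}\tfrac\theta2+\sin^{k-3-\gamma}\tfrac\theta2\big)d\sigma .
\]
Since $k-3-\gamma>2$, the limit is less than $\int b\,d\sigma=\lim|\xi|^{-\gamma}\nu_\xi$ when $\delta$ is small.
\end{proof}

Let $\Lambda=-v\cdot\nabla_x-\nu+K$. Let $\Pi f$ be the element of ${\rm span}\{\mu,v_i\mu,|v|^2\mu\}$ with the same total mass, momentum and energy as $f$. We use one result from the linear theory: there are $N$ and $C$ such that
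\begin{equation}\label{L2}
\|\mu^{-1/2}e^{t\Lambda}f\|_{L^2_{x,v}}\le C(1+t)^{-2}\|\br v^N\mu^{-1/2}f\|_{L^2_{x,v}}\qquad\text{whenever }\Pi f=0 .
\end{equation}
For $\gamma\ge0$ the decay is exponential \cite{Ukai}. For $\gamma<0$ see \cite{Guo03,SG} and \cite[Section 4]{DHWY}. We extend it to our weights by the splitting method of \cite{GMM}.

\begin{lemma}\label{lin}
Let $(\alpha,l)$ be admissible. There is a bounded function $\eta_0(t)\to0$ such that
\[
\|\br ve^{t\Lambda}f\|_{L^1}\le\eta_0(t)\|w_{\alpha,l}f\|_{X^2}\qquad\text{whenever }\Pi f=0 .
\]
\end{lemma}

\begin{proof}
Assume $\|w_{\alpha,l}f\|_{X^2}\le1$. Choose $R$ and $\kappa<1$ so that $\ell(\xi)\le\kappa$ for $|\xi|\ge R-1$, for both $w_{\alpha,l}$ and $w_*$. Let $f_1$ solve
\[
(D+\nu)f_1=\one_{|v|>R}Kf_1,\qquad f_1(0)=f .
\]
Duhamel's formula and Lemma \ref{Klemma} give $\|w_{\alpha,l}f_1(t)\|_{X^2}\le C/(1-\kappa)$. Restart at time $s$. Then $y_*=\|e^{\alpha_*|v|^2}f_1\|_{2,l_*}$ satisfies
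\[
y_*(t)\le C\sup_\xi e^{-\nu_\xi(t-s)}\sup_{B_\xi}\frac{w_*}{w_{\alpha,l}}+\kappa\sup_{\tau\ge s}y_*(\tau).
\]
The first term tends to $0$ as $t-s\to\infty$, by \eqref{wstar}. Take the supremum over $f$, and let $t\to\infty$ and then $s\to\infty$. Since $\kappa<1$, we find $y_*(t)\to0$ uniformly in $f$.

The remainder is $f_2=e^{t\Lambda}f-f_1=\int_0^te^{(t-s)\Lambda}\one_{|v|\le R}Kf_1(s)\,ds$, and $\Pi f_2=-\Pi f_1$. The norm $y_*$ controls $\|\br v^2f_1\|_{L^1}$. So \eqref{L2} gives
\[
\|\mu^{-1/2}f_2(t)\|_{L^2}\le Cy_*(t)+C\int_0^t(1+t-s)^{-2}y_*(s)\,ds\to0 .\qedhere
\]
\end{proof}

\subsection{Relative entropy}
The entropy is used only at the initial time.

\begin{lemma}\label{ent}
Let $w'\le w$ be admissible weights, $\|wg_0\|_{L^\infty}\le M$ and $M\ge2$. For each $\e>0$,
\[
\|w'g_0\|_{X^{\ps}}^{\ps}\le C\e^{\ps}+C_\e\,\cE(F_0)\,\frac{M^{\ps-1}}{\log M}\,\sup\Big\{\frac{w'(v)^{\ps}}{w(v)^{\ps-1}}:\ \e w(v)\le Mw'(v)\Big\}.
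\]
\end{lemma}

\begin{proof}
For $r\ge-1$ we have $(1+r)\log(1+r)-r\ge\frac12|r|\log(1+|r|)$. Hence
\[
\iint|g_0|\log(1+|g_0|/\mu)\le2\cE(F_0).
\]
Let $m=w'|g_0|$ and $\bar m=Mw'/w$, so $m\le\bar m$. The set $\{m\le\e\}$ contributes $C\e^{\ps}$. On its complement,
\[
\log(1+|g_0|/\mu)\ge c_\e\big(\log(2+m)+|v|^2\big),
\]
because $w'\mu\le Ce^{-c|v|^2}$. The quotient $m^{\ps-1}/(\log(2+m)+|v|^2)$ increases with $m$. Also $\log(2+\bar m)+|v|^2\ge c\log M$, since $\bar m\ge cMe^{-|v|^2}$. Therefore
\[
m^{\ps}\le C_\e\frac{\bar m^{\ps-1}w'}{\log M}\,|g_0|\log(1+|g_0|/\mu),
\]
and we integrate.
\end{proof}

\section{A priori estimate}

Let $(\alpha,l)$ be admissible and $k\ge l$. Let $F$ be a solution on $[0,T]$ with normalized data and with $w_{\alpha,k}F$ bounded. It conserves mass, momentum and energy. Put $h=e^{\alpha|v|^2}|g|$, $I_n=[n,n+1]\cap[0,T]$ and
\[
\bar h_n(x,v)=\sup_{t\in I_n}h(t,x+(t-n)v,v).
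\]
Thus $h(t)\le S(t-n)\bar h_n$ on $I_n$. Our a priori assumption is
\begin{equation}\label{apriori}
\max_n\|\bar h_n\|_{\ps,l}\le\e_1 .
\end{equation}
No constant below depends on $T$ or on the size of $w_{\alpha,k}F$.

\begin{lemma}\label{damp}
Given $\eta\in(0,\frac12)$, there is $n_0$ such that, if \eqref{apriori} holds with $\e_1$ small, then
\[
\int_s^t\nu[F](\tau,x+\tau v,v)\,d\tau\ge\bar\nu(v)\big((1-\eta)(t-s)-n_0\big)_+\qquad(0\le s\le t\le T).
\]
\end{lemma}

\begin{proof}
We have $\nu[F]\ge\nu-\nu[g_-]$ and $0\le g_-\le\mu$. For $R=R(\eta)$ large, the velocities $u$ with $|u|>R$ or $|u-v|<1/R$ contribute at most $\eta\nu(v)/2$ to $\nu[g_-](v)$. Hence $\nu[F]\ge(1-d(t))\nu$, where
\[
d(t)=\min\Big\{1,\ \frac\eta2+C_R\sup_x\int_{|u|\le R}g_-(t,x,u)\,du\Big\}.
\]
It suffices to show that $\int_{I_n}d\le\eta$ for all large $n$.

Since $F\ge\mu-g_-\ge0$, we have $Q_+(F,F)\ge\nu\mu-2Q_+(g_-,\mu)$. Where $g<0$ we also have $F\nu[F]\le\nu(\mu-g_-)+\mu\nu[g_+]$. Therefore
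\[
(D+\nu)g_-\le2Q_+(g_-,\mu)+\mu\nu[g_+]\le K_\alpha h .
\]
Let $\Phi(t,x)=\sup_{|v|\le R}K_\alpha h$ and $r=4\ps/3\ge4$. Lemma \ref{Str}(i), with $a=\ps$ and $s=1/(4\ps)$, controls $h$ in $L^r_{t,x}L^{4\ps/5}_v$ on each cube. By Lemma \ref{cube}(a) with $(r_1,r_2)=(4\ps/5,\infty)$ and Lemma \ref{sum},
\[
\|\Phi\|_{L^r(I_n\times\T^3)}\le C_R\e_1 .
\]
Here the term $\nu[e^{-\alpha|\cdot|^2}h]$ in $K_\alpha h$ is bounded directly by H\"older's inequality. Duhamel's formula and \eqref{disp} now give
\[
\int_{|u|\le R}g_-(t,x,u)\,du\le e^{-c_Rt}+C_R\int_0^te^{-c_R\tau}(1+\tau^{-3/r})\|\Phi(t-\tau)\|_{L^r_x}\,d\tau .
\]
The integral of the right side over $t\in I_n$ is at most $e^{-c_Rn}+C_R\e_1$.
\end{proof}

\begin{lemma}\label{weak}
Under \eqref{apriori}, for $0\le s\le t\le T$,
\[
\|\br vg(t)\|_{L^1}\le C\eta_0(t-s)\|h(s)\|_{\ps,l}+C\e_1e^{C(t-s)}\sup_{[s,t]}\|h\|_{\ps,l}.
\]
\end{lemma}

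\begin{proof}
We have $\partial_tg=\Lambda g+Q(g,g)$ and $\Pi g=0$. Lemmas \ref{cube}(c) and \ref{sum} for the gain term, and \eqref{wstar} for the loss term, give $\|w_*Q(g,g)\|_{X^1}\le C\|h\|_{2,l}^2$. By Lemma \ref{Klemma}, $e^{t\Lambda}$ has norm at most $Ce^{Ct}$ on $w_*^{-1}X^1$. This norm controls $\|\br v\,\cdot\,\|_{L^1}$. Apply Duhamel's formula and Lemma \ref{lin}.
\end{proof}

\begin{proposition}\label{prop}
Let $\ps\le p<2\ps$ and $y_n=\|\bar h_n\|_{p,k}$. There are $\e_1>0$, $\kappa<1$ and an integer $T_0$ such that \eqref{apriori} implies
\begin{equation}\label{Lp}
\max_ny_n\le C\|h(0)\|_{p,k},
\end{equation}
and, for $T_0\le j\le n$,
\begin{equation}\label{restart}
y_n\le C\sup_\xi e^{-\nu_\xi(n-j)/2}\br\xi^k\|h(j)\|_{L^p(\T^3\times B_\xi)}+\kappa\max_{j-T_0\le m\le n}y_m .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eta<\frac12$ with $\ell_\infty<1-\eta$, and take $n_0$ from Lemma \ref{damp}. Integrating \eqref{heq} from time $j$ gives
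\[
\|\bar h_n\|_{L^p(\T^3\times B_\xi)}\le e^{\nu_\xi(n_0+1)}\Big[e^{-\nu_\xi(n-j)/2}\|h(j)\|_{L^p(\T^3\times B_\xi)}+\sum_{m=j}^ne^{-(1-\eta)\nu_\xi(n-m)}\big(\mathcal L_m+\mathcal N_m\big)\Big].
\]
Here $\mathcal L_m$ and $\mathcal N_m$ are the norms in $L^p(\T^3\times B_\xi)$ of
\[
\int_{I_m}S(m-s)K_\alpha h(s)\,ds\qquad\text{and}\qquad\int_{I_m}S(m-s)Q_\alpha(h,h)(s)\,ds .
\]
By Lemma \ref{Klemma} and \eqref{tame},
\[
\br\xi^k\mathcal L_m\le\ell(\xi)\nu_\xi y_m,\qquad \br\xi^k\mathcal N_m\le C\e_1\nu_\xi y_m .
\]
Moreover
\[
\nu_\xi e^{\nu_\xi(n_0+1)}\sum_{i\ge0}e^{-(1-\eta)\nu_\xi i}\le\Theta(\xi):=e^{\nu_\xi(n_0+1)}\Big(\nu_\xi+\frac1{1-\eta}\Big).
\]
The function $\Theta$ is bounded. If $\alpha>0$ then $\ell\to0$. If $\alpha=0$ then $\nu_\xi\to0$, so $\Theta\to(1-\eta)^{-1}$. In both cases there are $R$ and $\kappa_1<1$ with $\Theta\ell\le\kappa_1$ for $|\xi|>R$.

Now let $|\xi|\le R$, and fix $p_+\in(p,2\ps)$. The function defining $\mathcal L_m$ has norm at most $C_Ry_m$ in $L^{p_+}(\T^3\times B_\xi)$. For the part $Q_\alpha(h,\mu_\alpha)$ this follows from Lemma \ref{cube}(d), with $p_1=p$ and $\frac1{p_2}=\frac1{p_+}+\frac1{\ps}-\frac1p$, and from Lemma \ref{sum}. For the other part of $K_\alpha h$ it follows by duality from Lemma \ref{Str}(ii), with $a_1=p_+'$; note that then $a_2<p$.

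Since $\int K_0|g|\,dv=3\int\nu|g|\,dv$, the same function has norm at most $C_R\sup_{I_m}\|\br vg\|_{L^1}$ in $L^1(\T^3\times B_\xi)$. By interpolation, for any $\eta'>0$,
\[
\mathcal L_m\le\eta'y_m+C_{R,\eta'}\sup_{I_m}\|\br vg\|_{L^1}.
\]
Choosing $\eta'$ small, we obtain for $0\le j\le n$
\[
y_n\le C\sup_\xi e^{-\nu_\xi(n-j)/2}\br\xi^k\|h(j)\|_{L^p(\T^3\times B_\xi)}+(\kappa_1+C\e_1)\max_{j\le m\le n}y_m+C_1\sup_{I_j\cup\dots\cup I_n}\|\br vg\|_{L^1}.
\]
We bound the last term by Lemma \ref{weak}, noting that $\|h\|_{\ps,l}\le Cy_m$ on $I_m$. At times $t\ge T_0$ take $s=t-T_0$, and at earlier times take $s=0$. Choose first $T_0$ large and then $\e_1$ small. This gives \eqref{restart}. For $j=0$ it gives $y_n\le C\|h(0)\|_{p,k}+\kappa\max_my_m$, and \eqref{Lp} follows.
\end{proof}

To pass to $L^\infty$, take $p=7\ps/4$ and $r=7\ps/6>3$. Put $H_n(t,x)=\|h(t,x,\cdot)\|_{L^r(U_n)}$ and
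\[
\mathsf y(t)=\|h(t)\|_{p,k},\qquad \mathsf x(t)=\sup_n\br n^k\|H_n(t)\|_{L^\infty_x},\qquad \mathsf z(t)=\|\br v^kh(t)\|_{L^\infty}.
\]

\begin{lemma}\label{Linf}
Suppose $\exp(-\int_s^t\nu[F])\le Ce^{-\bar\nu(v)(t-s)/2}$ along characteristics, for $0\le s\le t\le T$. Let $\mathcal R(s,t)=\|e^{-\bar\nu(t-s)/2}\br v^kh(s)\|_{L^\infty}$. Then
\begin{equation}\label{xz}
\mathsf x(t)\le C\mathcal R(s,t)+C\sup_{[s,t]}\big(\mathsf y+\mathsf x^{1/2}\mathsf y^{3/2}\big),\qquad
\mathsf z(t)\le C\mathcal R(s,t)+C\sup_{[s,t]}\big(\mathsf x+\mathsf x^2\big).
\end{equation}
In particular, $\mathsf z(0)+\sup\mathsf y\le CM$ implies $\mathsf x\le C(M+M^3)$ and $\mathsf z\le C(M+M^6)$.
\end{lemma}

\begin{proof}
Let $\Phi_n(t,x)$ be the supremum over $v\in U_n$ of the right side of \eqref{heq}. Lemma \ref{cube}(a) with $r_1=r_2=r$ gives
\[
\Phi_n\le C\sum_{n_1,n_2}JH_{n_1}\big(H_{n_2}+e^{-c|n_2|^2}\big)+Ce^{-c|n|^2}\sum_m\br m^{\gamma_+}e^{-\frac\alpha2|m|^2}H_m .
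\]
Since $r<p$ and $p/(2r)=3/4$, we have $\br m^k\|H_m\|_{L^r_x}\le C\mathsf y$ and $\br m^k\|H_m\|_{L^{2r}_x}\le C\mathsf x^{1/4}\mathsf y^{3/4}$. By Lemma \ref{sum},
\[
\br n^k\|\Phi_n\|_{L^r_x}\le C\bar\nu(n)\big(\mathsf y+\mathsf x^{1/2}\mathsf y^{3/2}\big),\qquad \br n^k\|\Phi_n\|_{L^\infty_x}\le C\bar\nu(n)(\mathsf x+\mathsf x^2).
\]
The second bound and Duhamel's formula give the estimate for $\mathsf z$. For $\mathsf x$, take the $L^r(U_n)$ norm of Duhamel's formula at fixed $x$. By \eqref{disp},
\[
\|\Phi_n(t-\tau,x-\tau v)\|_{L^r_v(U_n)}\le C(1+\tau^{-3/r})\|\Phi_n(t-\tau)\|_{L^r_x}.
\]
Finally, $\int_0^\infty\bar\nu(n)e^{-c\bar\nu(n)\tau}(1+\tau^{-3/r})\,d\tau\le C$ because $r>3$. The last assertion follows by taking $s=0$ and absorbing $\mathsf x^{1/2}$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{main}}
We use Proposition \ref{prop} for finitely many exponents and weights, all with Gaussian exponent at most $\alpha$. We take $\e_1$ small enough for each of them.

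\emph{Step 1: bounded data.} Assume $\|w_{\alpha,k}g_0\|_{L^\infty}\le M$, and take the maximal solution given by Lemma \ref{local}. On compact time intervals, \eqref{heq} gives $Dh\le C\br v^{-k}$. So the left side of \eqref{apriori} is continuous in $T$.

As long as \eqref{apriori} holds, \eqref{Lp} with $p=\ps$ and $k=l$ bounds that left side by $C\|w_{\alpha,l}g_0\|_{X^{\ps}}\le C\e$. If $C\e<\e_1$, it follows that \eqref{apriori} holds on the whole interval of existence. Then \eqref{Lp} with $p=7\ps/4$ gives $\mathsf y\le CM$. Lemmas \ref{damp} and \ref{Linf} give
\begin{equation}\label{unif}
\|w_{\alpha,k}g(t)\|_{L^\infty}\le C(M+M^6).
\end{equation}
Hence the solution is global.

\emph{Step 2: decay.} Mark with $\flat$ the quantities built from the weight $w_{\alpha/2,k}$ if $\alpha>0$, and from $w_{0,l}$ if $\alpha=0$. Take $p=7\ps/4$ and let $\mathcal Y(t)=\sup_{m\ge t}y^\flat_m\le CM$. Split the supremum in \eqref{restart} at $|\xi|=R\ge1$. For $|\xi|>R$ use the bound $\mathsf y\le CM$ in the larger weight. With $N=\lceil C_2R^{\max\{-\gamma,0\}}\rceil$ and $C_2$ large, we get $\kappa'<1$ such that, for integers $j\ge0$,
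\[
\mathcal Y(j+N)\le\kappa'\mathcal Y(j)+CM\varpi(R),\qquad \varpi(R)=\begin{cases}e^{-\alpha R^2/3},&\alpha>0,\\ R^{l-k},&\alpha=0.\end{cases}
\]

If $\alpha>0$, take $R^2=t^\rho$ and iterate $\lfloor t/N\rfloor\simeq t^\rho$ times. This gives $\mathcal Y(t)\le CM\Omega(t)$ with $\Omega(t)=e^{-\lambda t^\rho}$.

If $\alpha=0$, put $\theta_0=(k-l)/|\gamma|$ and choose $\eta>0$ with $\kappa'(1-\eta)^{-\theta_0}<1$. Take $R^{|\gamma|}=ct$ with $c$ small. For large $t$ we get
\[
\mathcal Y(t)\le\kappa'\mathcal Y((1-\eta)t)+CMt^{-\theta_0}.
\]
Hence $\mathcal Y(t)\le CM\Omega(t)$ with $\Omega(t)=(1+t)^{-\theta_0}$.

In both cases \eqref{unif} gives $\mathcal R^\flat(t/2,t)\le C(M+M^6)\Omega(t)$, where $\lambda$ may decrease from line to line. Using \eqref{xz} with $s=t/2$, we get first $\mathsf x^\flat\le C(M+M^6)\Omega$ and then $\mathsf z^\flat\le C(M+M^9)\Omega$. Interpolation with \eqref{unif} gives the stated rates.

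The same iteration applies with $p=\ps$ and the pair of weights $w_{\alpha,l}$, $w_*$. It shows that $\|w_*g(t)\|_{X^{\ps}}\to0$ at a rate independent of $M$.

\emph{Step 3: general data.} Approximate $g_0$ by
\[
g_0^j=(1-\eta_j)\min\{g_0,j\}\one_{|v|\le j}+\mu\chi_j .
\]
Here $\chi_j$ is a combination of $1,v_i,|v|^2$ on $\{|v|\le1\}$, zero elsewhere, chosen to restore the normalization. The moments of the truncation tend to $0$, so we can arrange $\|\chi_j\|_{L^\infty}\le\eta_j\to0$. Then $\mu+g_0^j\ge0$.

Steps 1 and 2 apply to $g^j_0$ after halving $\e$. With $a=2\ps/(\ps+1)$, we have $w_*(g_0^j-g_0)\to0$ in $X^a$. Apply Lemma \ref{stab} on consecutive intervals of a fixed length, with $G_1=2\mu$. It shows that the solutions form a Cauchy sequence in $w_*^{-1}X^a$, with the supremum over bounded time intervals taken along characteristics.

Since $a<2<\ps$, they also converge in $L^\infty_{t,\rm loc}(w_*^{-1}X^2)$. So the gain and loss terms converge in $L^1_{\rm loc}$, by Lemmas \ref{cube}(c) and \ref{sum}. The limit solves \eqref{BE}, and by Fatou's lemma it inherits \eqref{class} and the bounds in $X^{\ps}$. Uniqueness is part of Lemma \ref{stab}. \qed

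\subsection{Proof of Theorem \ref{thmthr}: sufficient conditions}
We verify the smallness condition of Theorem \ref{main} by Lemma \ref{ent}, with $w=w_{\alpha,k}$. Let $\Sigma$ be the supremum in that lemma.

In (a), take $w'=w_{\alpha',k}$. Then $\Sigma\le C$.

In (b), take the same $w'$. The supremum is over $e^{(\alpha-\alpha')|v|^2}\le M/\e$, so
\[
M^{\ps-1}\Sigma\le CM^{\alpha'/(\alpha-\alpha')}(\log M)^{k/2}.
\]

In (c), take $w'=w_{\alpha,0}$. The supremum is over $\br v^k\le M/\e$, so $\Sigma\le\exp(CM^{2/k})$.

In (d), take $w'=\br v^l$. The supremum is over $\br v^{k-l}\le M/\e$, so $M^{\ps-1}\Sigma\le CM^{\max\{\ps-1,\,l/(k-l)\}}$. \qed

\subsection{Proof of Theorem \ref{thmKLP}(i)}
Put $k=2\beta$ and $\alpha(t)=\frac14+\frac q8(1+(1+t)^{-\vartheta})$. Then $Wf$ is a constant multiple of $w_{\alpha(t),k}g$. Fix $\alpha'\in(\alpha(1),\alpha(0))$. The entropy is smaller than any power of $M$, so Theorem \ref{main} applies with the weight $w_{\alpha',k}$. This gives a unique global solution and the asserted bound for $t\ge1$.

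Now fix $t_0\in(0,1]$, and let $\alpha=\alpha(t_0)\le\alpha(0)-ct_0$ and $h=e^{\alpha|v|^2}|g|$. The constants below are uniform for $\alpha\in[\alpha(1),\alpha(0)]$. By Lemma \ref{local}, it suffices to prove $\|\br v^kh\|_{L^\infty}\le CM^6$ on any $[0,T]\subset[0,t_0]$ on which this norm is finite.

By Lemma \ref{cube}(b) and the second part of Lemma \ref{sum}, $K_\alpha$ is bounded for $\|\cdot\|_{p,\gamma}$, and
\[
\|Q_\alpha(f_1,f_2)\|_{p,\gamma}\le C\|f_1\|_{p,\gamma}\|f_2\|_{\infty,\gamma}.
\]
So for $C_3$ large and $\eta=e^{-C_3}$, the function
\[
h_1=\eta\,t_0^{-1}e^{C_3t/t_0}\br v^{-\gamma}
\]
satisfies $Dh_1\ge K_\alpha h_1+Q_\alpha(h_1,h_1)$ on $[0,t_0]$. Hence $h_2=(h-h_1)_+$ satisfies
\begin{equation}\label{h2}
Dh_2\le K_\alpha h_2+2Q_\alpha(h_1,h_2)+Q_\alpha(h_2,h_2).
\end{equation}
Initially $h(0)\le CM\br v^{-k}e^{-ct_0|v|^2}$. For $|v|\ge V\ge1$ this gives $t_0\br v^\gamma h(0)\le CMV^{\gamma-k-2}$. Take $V^2=C_4M^{\mathfrak s}$ with $C_4$ large. Then $h_2(0)=0$ for $|v|\ge V$. If $\cE(F_0)\le e^{-2V^2}$, Pinsker's inequality $\|g_0\|_{L^1}^2\le2\cE(F_0)$ gives
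\[
\|h_2(0)\|_{\ps,\gamma}^{\ps}\le CM^{\ps-1}e^{V^2/2}\|g_0\|_{L^1}\le CM^{\ps-1}e^{-V^2/2},
\]
which tends to $0$ as $M\to\infty$.

Let $A(t)$ be the $\|\cdot\|_{\ps,\gamma}$ norm of the supremum of $h_2$ along characteristics over $[0,t]$. By \eqref{h2} and Lemmas \ref{cube}(b),(d) and \ref{sum},
\[
A(t)\le A(0)+\frac C{t_0}\int_0^tA(s)\,ds+CA(t)^2 .
\]
Gronwall's inequality and continuity give $A\le CA(0)$ on $[0,T]$.

Let $A_1(t)$ be the corresponding norm $\|\cdot\|_{7\ps/4,k}$ of the supremum of $h$. In $Q_\alpha(h,h)$, bound the factor in the cube with the smaller index by $h_1+h_2$. The same lemmas give
\[
A_1(t)\le CM+\frac C{t_0}\int_0^tA_1(s)\,ds+CA(t)A_1(t).
\]
So $A_1\le CM$ for $M$ large. The hypothesis of Lemma \ref{Linf} holds trivially for $T\le1$, and that lemma gives $\|\br v^kh\|_{L^\infty}\le CM^6$. \qed

\section{Optimality}

In this section we assume \eqref{b0}. For $E$ large and $2\le L\le E/2$, consider the shells
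\[
\mathcal S_n=\{v:\ \big||v|^2-2^nE\big|\le L\},\qquad n\ge0 .
\]

\begin{lemma}\label{lower}
Let $0\le\tilde\alpha<\frac12$. Let $F$ be a solution on $[0,T]$ with $\nu[F]\le N\br v^\gamma$ and $NTE^{\gamma/2}\le1$. Suppose $F_0\ge Ae^{-\tilde\alpha|v|^2}$ on $B(0,6T\sqrt E)\times\mathcal S_0$, and put $\Xi=TLE^{\gamma/2-1}$. Then, with $c_0>0$ depending only on $B$,
\[
F(T)\ge\Xi^{-1}(c_0\Xi A)^{2^n}e^{-\tilde\alpha|v|^2}\qquad\text{on }B(0,T\sqrt E)\times\mathcal S_n,\quad n\ge0 .
\]
Consequently, if $0<\alpha'<\frac12$, $k\ge0$ and
\begin{equation}\label{crit}
c_0\Xi A>e^{(\tilde\alpha-\alpha')E},
\end{equation}
then $\|w_{\alpha',k}g(T)\|_{X^p}=\infty$ for all $1\le p\le\infty$.
\end{lemma}

\begin{proof}
Let $v\in\mathcal S_{n+1}$ and $|u|\le1$. We have
\[
|v'|^2,\ |u'|^2=\tfrac12(|v|^2+|u|^2)\pm\tfrac12|v-u|\,\sigma\cdot(v+u).
\]
If $|\sigma\cdot(v+u)|\le cL/|v|$ with $c$ small, then $v',u'\in\mathcal S_n$ and $|\cos\theta|\le b_0$. These $\sigma$ fill a solid angle $\simeq L/(2^nE)$. So if $F\ge A_ne^{-\tilde\alpha|v|^2}$ on $\mathcal S_n$ at a point $(t,x)$, then at that point
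\[
Q_+(F,F)\ge cA_n^2L(2^nE)^{\gamma/2-1}e^{-\tilde\alpha|v|^2}\qquad\text{on }\mathcal S_{n+1}.
\]

We claim that $F\ge A_ne^{-\tilde\alpha|v|^2}$ for $(1-2^{-n})T\le t\le T$, $|x|\le r_n$ and $v\in\mathcal S_n$. Here
\[
A_0=cA,\quad A_{n+1}=c\,\Xi\,16^{-n}A_n^2,\qquad r_0=(6-\sqrt2)T\sqrt E,\quad r_{n+1}=r_n-2^{-n/2}T\sqrt E .
\]
For $n=0$ use the initial term in Duhamel's formula. For the inductive step use the gain term over the last $2^{-n-1}T$ units of time. During this time a particle in $\mathcal S_{n+1}$ moves at most $r_n-r_{n+1}$. The integral of $\nu[F]$ along its path is at most $CNTE^{\gamma/2}2^{n(\gamma/2-1)}\le C$. Since $2^{n(\gamma/2-2)}\ge16^{-n}$, the claim follows.

All $r_n$ exceed $T\sqrt E$. The numbers $\beta_n=c\,\Xi\,16^{-n-1}A_n$ satisfy $\beta_{n+1}=\beta_n^2$, which gives the lower bound. Under \eqref{crit}, the resulting lower bound for $w_{\alpha',k}F(T)$ grows doubly exponentially in $n$. The shell $\mathcal S_n$ meets a suitable unit ball in measure at least $c2^{-n/2}$, and $w_{\alpha',k}\mu$ is bounded. This proves the last assertion.
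\end{proof}

Our data have the form $F_0=\mu+G+\mu\chi$, where $G\ge0$ is supported in $\T^3\times\mathcal S_0$. The function $\chi$ is a combination of $1,v_i,|v|^2$ on $\{|v|\le1\}$, zero elsewhere, chosen so that $F_0$ is normalized. In each example $\|\chi\|_{L^\infty}\le C\|\br v^2G\|_{L^1}\le\frac12$, and
\[
\cE(F_0)\le\iint G\log(1+G/\mu)\,dx\,dv+C\|\chi\|_{L^\infty}^2 .
\]

\begin{proof}[Proof of Theorem \ref{thmKLP}(ii) and of the upper bounds in Theorem \ref{thmthr}(b),(c)]
Take $G=Ae^{-\tilde\alpha|v|^2}\one_{\mathcal S_0}$, independent of $x$, with $\tilde\alpha>0$ and $A$ at most a power of $E$. Then $\|w_{\tilde\alpha/2,2}g_0\|_{L^\infty}\to0$ as $E\to\infty$. By Theorem \ref{main} there is a global solution with $\nu[F]\le N\br v^\gamma$, where $N$ does not depend on $E$. By uniqueness it is the only candidate for a solution bounded in the larger weight. Below, $C_5$ is a large constant.

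For Theorem \ref{thmKLP}(ii), take $\tilde\alpha=\alpha(0)$, $L=E/2$, $T=1/E$ and $A=C_5E^{1-\gamma/2}$. Then $\Xi A=C_5/2$, while $(\alpha(0)-\alpha(T))E\le C$. So \eqref{crit} holds with $\alpha'=\alpha(T)$. The amplitude is $\simeq AE^\beta\simeq E^{1/\mathfrak s}$, and $\cE(F_0)\le e^{-cE}$.

For (b), take $\tilde\alpha=\alpha'$, $L=2$, $T=E^{-\gamma/2}/N$ and $A=C_5E$. Then \eqref{crit} holds. The amplitude is $\simeq E^{1+k/2}e^{(\alpha-\alpha')E}$, and $\cE(F_0)\le E^3e^{-\alpha'E}$.

For (c), take $\tilde\alpha=\alpha$, $L=E/2$, the same $T$, and $A=C_5$. Again \eqref{crit} holds. The amplitude is $\simeq E^{k/2}$, and $\cE(F_0)\le e^{-cE}$.

In each case choose $E$ so that the amplitude is $M$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmthr}(a)]
Take $\tilde\alpha=0$, $L=E/2$ and $A\ge1$, and let $G=A\one_{B(0,6T\sqrt E)\times\mathcal S_0}$. For any $T$ with $\|\chi\|_{L^\infty}\le\frac12$,
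\[
\|w_{\alpha'/2,2}F_0\|_{L^\infty}\le CAEe^{3\alpha'E/4}.
\]
By Lemma \ref{local}, the solution exists up to time $c/N$ and satisfies $\nu[F]\le N\br v^\gamma$, where $N=C'AEe^{3\alpha'E/4}$. Take $T=c/(N\sqrt E)$. Then $\Xi A\ge cE^{-3}e^{-3\alpha'E/4}$. So \eqref{crit} holds once $E$ is large, independently of $A$.

Fix such an $E$ and let $A\to\infty$. The ball has radius $\simeq1/A$, so $\|\chi\|_{L^\infty}\le CA^{-2}$. The amplitude is $\simeq A$, and $\cE(F_0)\le CA^{-2}\log A$.
\end{proof}

\begin{remark}\rm
The last construction works for any $\alpha'\in(0,\frac12)$. With $\alpha'=\alpha$ and $p<3$ it gives $\|w_{\alpha,l}g_0\|_{X^p}\le CA^{1-3/p}\to0$, while $\|w_{\alpha,l}g(T)\|_{X^p}=\infty$ at a time $T\simeq1/A$. So for $\alpha>0$ and $-1\le\gamma\le1$, the exponent $\ps=3$ in Theorem \ref{main} cannot be lowered.
\end{remark}

\appendix
\section{Local existence and uniqueness}

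\begin{lemma}\label{local}
Let $(\alpha,l)$ be admissible, $F_0\ge0$ and $A=\|w_{\alpha,l}F_0\|_{L^\infty}<\infty$. Then \eqref{BE} has a solution on $[0,c/A]$ with $\|w_{\alpha,l}F(t)\|_{L^\infty}\le2A$.
\end{lemma}

\begin{proof}
Let $F^0=0$ and solve
\[
DF^{j+1}+\nu[F^j]F^{j+1}=Q_+(F^j,F^j),\qquad F^{j+1}(0)=F_0 .
\]
All iterates are nonnegative. By Lemmas \ref{cube}(b) and \ref{sum}, $Q_+$ is a bounded bilinear map on $w^{-1}L^\infty$ for every admissible weight $w$. Hence $\|w_{\alpha,l}F^j\|_{L^\infty}\le2A$ on $[0,c/A]$. The differences $d_j=|F^{j+1}-F^j|$ satisfy
\[
Dd_j\le Q_+(d_{j-1},F^j+F^{j-1})+F^j\nu[d_{j-1}].
\]
By \eqref{wstar}, $w_*$ times the right side is at most $CA\|w_*d_{j-1}\|_{L^\infty}$. So the iterates converge if $c$ is small.
\end{proof}

\begin{lemma}\label{stab}
Let $(\alpha,l)$ be admissible, $a=2\ps/(\ps+1)$ and $\tilde w=\br v^{\gamma_+}w_*$. Let $F,F'$ be solutions on $[0,\tau]$, $\tau\le1$, such that $F+F'\le S(t)(G_1+G_2)$ and
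\[
\tau\|\tilde wG_1\|_{L^\infty}+\|\tilde wG_2\|_{X^{\ps}}\le c
\]
for a small constant $c$. Then
\[
\Big\|w_*\sup_{t\le\tau}|F-F'|(t,x+tv,v)\Big\|_{X^a}\le C\|w_*(F-F')(0)\|_{X^a}.
\]
Moreover, solutions in the class \eqref{class} are unique.
\end{lemma}

\begin{proof}
The difference $d=|F-F'|$ satisfies $Dd\le Q_+(d,F+F')+F'\nu[d]$. Let $\bar d$ be its supremum along characteristics, and $\Delta=\|w_*\bar d\|_{X^a}<\infty$. We integrate in time and estimate in $w_*^{-1}X^a$.

The terms containing $G_1$ contribute at most $C\tau\|\tilde wG_1\|_{L^\infty}\Delta$, by Lemmas \ref{cube}(b) and \ref{sum} and Young's inequality. The gain term containing $G_2$ contributes at most $C\|\tilde wG_2\|_{X^{\ps}}\Delta$. This follows from Lemma \ref{cube}(d) with $p=p_1=a$ and $p_2=\ps$, and from Lemma \ref{sum}.

For the remaining loss term, test against $\psi\in L^{a'}(\T^3\times U_n)$. Since $\frac1{a'}+\frac1{\ps}=\frac1a$, we have $\psi G_2\in L^a$. Since $\frac2a=1+\frac1{\ps}$, Lemma \ref{Str}(ii) applies to $\psi G_2$ and $\bar d\one_{U_m}$. On these cubes $|v-u|^\gamma\le C\br n^{\gamma_+}\br m^{\gamma_+}\phi_0(v-u)$. Summing in $m$ gives the same bound as for the gain term. All these terms are absorbed when $c$ is small.

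For uniqueness, let $G$ be the supremum of $F+F'$ along characteristics over $[0,T]$. By \eqref{class} and \eqref{wstar}, we can write $G=G_1+G_2$ with $G_1$ bounded and compactly supported and $\|\tilde wG_2\|_{X^{\ps}}\le c/2$. Apply the estimate on consecutive intervals of a small fixed length.
\end{proof}

\end{document}
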